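\documentclass[10pt]{amsart}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\newcommand{\one}{\mathbf 1}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title{Canonical Feynman integrals on the mass shell}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
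Brown proved that the canonical integrals of a graph with masses and momenta are finite for generic Euclidean kinematics in two or four dimensions. We extend this theorem to Minkowski space, with external particles on their mass shells. In four dimensions, the integral of the highest primitive canonical form has a finite limit under Feynman's $\ii\ve$ prescription, for every graph and almost all physical momenta, provided that particles of real mass are stable. Massless particles and non-planar graphs are allowed. Under a positivity condition on the second Symanzik polynomial, all forms of compact type have absolutely convergent integrals for wide-angle on-shell kinematics. We also treat arbitrary dimensions, and remove the genericity assumption in the Euclidean case. Absolute convergence on shell fails in two dimensions, and can fail for forms which are not of compact type.
\end{abstract}

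\maketitle

\section{Introduction}

Canonical integrals were introduced by Brown, first for vacuum graphs \cite{Bro21} and then for graphs with masses and momenta \cite{Bro22}. They are generalised Feynman integrals whose numerators come from invariant forms on the general linear group. The main theorem of \cite[\S10]{Bro22} states that they are finite for every graph, and satisfy relations which follow from Stokes' formula. The kinematics in that theorem are Euclidean and generic. This leaves out scattering processes, where the external particles are on shell and soft and collinear divergences appear. The purpose of this paper is to extend the theorem to that situation.

Let $G$ be a connected graph with edge set $E$, with $h\geq 1$ loops, and with $r$ external legs carrying incoming momenta $q_1,\ldots,q_r\in\C^d$ of sum zero, where $d\geq2$. Each edge has a squared mass $m_e^2\in\C$. We use the standard bilinear form on $\C^d$. Euclidean space is $\R^d$, and Minkowski space consists of the vectors $(k^1,\ldots,k^{d-1},\ii k^0)$ with all $k^\nu$ real; $k^0$ is the energy. The Symanzik polynomials are
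\[
\Psi=\sum_T\alpha^{E\setminus T}\ ,\qquad
\Xi=\sum_F q_{I(F)}^2\,\alpha^{E\setminus F}+\Psi\sum_{e}m_e^2\alpha_e\ .
\]
Here $T$ ranges over spanning trees, $F$ over spanning forests with two components, $I(F)$ is the set of legs on one component of $F$, $q_I=\sum_{i\in I}q_i$, and $\alpha^A=\prod_{e\in A}\alpha_e$. We always assume $\Xi\neq0$. The domain of integration is the projective simplex $\sigma_G=\{\alpha_e>0\}$.

\subsection{Canonical forms and their integrals}
For $d=2,4$, Brown defines a generalised Laplacian matrix $\widetilde\Lambda$ which contains the usual graph Laplacian $\Lambda$ as a block. His canonical forms are the polynomials in
\begin{equation}\label{traces}
\omega^{4k+1}=\tr\big((\Lambda^{-1}\dd\Lambda)^{4k+1}\big)\ ,\qquad
\varpi^{2k+1}=\tr\big((\widetilde\Lambda^{-1}\dd\widetilde\Lambda)^{2k+1}\big)\ ,\qquad k\geq1\ .
\end{equation}
The highest of these which can be non-zero is $\varpi^{dh+1}$. Its multiples are said to be of compact type (the term is used in \cite{Bro22} for $d=2$).

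In \S\ref{sect: forms} we define the forms \eqref{traces} in every dimension, together with a form $\tau$ of degree $dh$. For $d=2,4$ its differential
\[
\rho=\dd\tau
\]
is a non-zero constant multiple of $\varpi^{dh+1}$. By a \emph{canonical form} we mean a polynomial in $\tau$, $\rho$ and the forms \eqref{traces}. It is of \emph{compact type} if it lies in the ideal generated by $\tau$ and $\rho$. Thus Brown's forms are included, and for even $d$ all the resulting integrals are generalised Feynman integrals.

\subsubsection{Physical kinematics}
Fix external masses $M_i\geq0$. Let $Q$ be the set of $r$-tuples of non-zero Minkowski vectors, not all parallel, which have sum zero and satisfy $q_i^2+M_i^2=0$. Suppose that each $m_e^2$ is either real and $\geq0$, or has negative imaginary part. We call the masses \emph{stable} if the following holds: whenever the lines (edges and legs) leaving a set of vertices are at least three in number and all have real masses, none of these masses exceeds the sum of the others.

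In physical terms, a particle which can decay must be given a width. The condition holds if all masses vanish, or if all are equal. It also holds if each non-zero mass occurs an even number of times at each vertex, as in quantum electrodynamics or chromodynamics.

\begin{thm}\label{thm: physical}
Let $G$ have $dh+2$ edges, Minkowski momenta, and $\mathrm{Im}\,m_e^2\leq0$ for all $e$. For $\ve>0$ the integral
\[
I_G(\ve)=\int_{\sigma_G}\rho(q,m^2-\ii\ve)
\]
converges absolutely. It behaves as follows when $\ve\rightarrow0$.

(i). Let $d\geq4$ and let the masses be stable. There is a closed, nowhere dense, semi-algebraic set $Q_0\subset Q$ such that $I_G(\ve)$ has a finite limit $I_G$ for every $q\in Q\setminus Q_0$. Moreover $I_G(\ve)=I_G+O(\ve^c)$ for some $c>0$.

(ii). For any $d\geq 2$, and with no further condition on masses or momenta, one has $I_G(\ve)=O(|\log\ve|^{dh+1})$.
\end{thm}

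In four-dimensional Minkowski space, Brown's quaternionic integrals $\int_{\sigma_G}\varpi^{4h+1}$ are therefore free of soft and collinear divergences at every loop order. The set $Q_0$ is defined by a condition on the dimensions of cuts (\S\ref{sect: cuts}).

\subsubsection{Absolute convergence}
The second theorem concerns the parametric integral itself, with no regulator, for complex masses and momenta. In the following conditions, $I$ is a set of legs and $m^2$ ranges over $0$ and the $m_e^2$.
\begin{enumerate}
\item[(O)] (\emph{Off shell}.) $q_I^2+m^2=0$ only if $q_I=0$.
\item[(W)] (\emph{Wide angle}.) $r\geq4$, and $q_I^2+m^2\neq0$ whenever $2\leq|I|\leq r-2$.
\item[(P)] (\emph{Positivity}.) There is a $c>0$ such that $|\Xi(\alpha)|\geq c\,\alpha^\nu$ for all $\alpha\in\R_{>0}^E$ and every monomial $\alpha^\nu$ occurring in $\Xi$.
\end{enumerate}
Condition (W) places no restriction on the individual $q_i^2$, so every leg may be light-like or lie on the mass shell of an internal particle. Condition (P) holds if the non-zero coefficients of $\Xi$ lie in an open half-plane with $0$ on its boundary. Euclidean momenta and real masses satisfy (O) and (P), whether or not they are generic.

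\begin{thm}\label{thm: absolute}
Assume (P), and let $\eta$ be a canonical form of degree $|E|-1$.

(i). If (O) holds, then $\int_{\sigma_G}\eta$ converges absolutely.

(ii). If (W) holds, $d\geq3$, and $\eta$ is of compact type, then $\int_{\sigma_G}\eta$ converges absolutely.

(iii). If (W) holds, then for any $d\geq 2$ and any $\eta$, the coefficients of $\eta$ with respect to the $\dd\log\alpha_e$ are bounded. Thus the integral diverges at worst logarithmically.
\end{thm}

Part (i) contains Brown's finiteness theorem. In part (ii), none of the conditions (W), $d\geq3$ and `compact type' can be omitted, and theorem \ref{thm: physical} (i) is false for $d=2$ (see \S\ref{sect: examples}). The edge contraction relations of \cite{Bro22} for forms of compact type remain valid in both settings (theorem \ref{thm: Stokes} and corollary \ref{cor: Stokes}).

\subsection{Discussion and questions for further research}
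For $d=2$, the expression of the highest primitive form as an integral over projective space (proposition \ref{prop: comparison}) is due to Goncharov \cite{Gon05}. Portner \cite{Por26} and Rojas \cite{Roj26} have used integrals of this kind to evaluate canonical integrals of positive definite matrices, and Rojas obtains a new proof of convergence for them. These results do not cover Minkowski signature. For $h=1$ and $d=4$, the integral of $\rho$ is a multiple of the six-dimensional hexagon, which is well known to be finite for massless on-shell particles \cite{DDH11}.

The division of a graph into hard, collinear and soft parts goes back to \cite{CN65,Ste78}. Its relation to Newton polytopes is studied in \cite{AHM22,GHJMS22,Ma23,Ma26}, and minimal spanning trees are used for this purpose in \cite{Ma23}. The pictures in those papers guide \S\ref{sect: infinity}, where we prove what we need directly. The passage from Newton polytopes to convergence is standard \cite{NP13}. Methods for finding numerators which make a given graph finite are developed in \cite{GKNT23,CKN24,CVZ26}. In the physical region the Newton polytope is not enough, because non-planar graphs can have `hidden' pinch singularities for generic momenta \cite{GHJM24}. The proof of theorem \ref{thm: physical} avoids classifying them. It combines the dyadic decomposition of multiscale analysis \cite{Riv91} with a volume estimate.

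Three cases of theorem \ref{thm: physical} (i) are not settled here: dimension three, unstable particles with real masses, and products of $\rho$ with other canonical forms. Theorem \ref{thm: absolute} gives absolute convergence in all three cases, but only under (W) and (P).

\subsection{Contents}
After fixing notation in \S\ref{sect: notations}, we construct the forms in \S\ref{sect: forms}. Their behaviour at infinity is studied in \S\ref{sect: infinity}, and theorem \ref{thm: absolute} and the Stokes relations are deduced in \S\ref{sect: Stokes}. In \S\ref{sect: cuts} we bound the dimensions of cuts in Minkowski space, and in \S\ref{sect: Feynman} we prove theorem \ref{thm: physical}. Section \ref{sect: examples} contains counterexamples, and non-zero on-shell forms at every loop order.

\section{Notations and conventions}\label{sect: notations}

Throughout, $n=dh$. Edges are ordered and oriented. The loop number of a subgraph or quotient $\gamma$ is denoted by $h_\gamma$.

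\subsection{Harmonic momenta}
Let $H$ be a matrix whose columns are a basis of $H_1(G;\Z)\subset\Z^E$, and let $H_e$ be its rows. Then $\Lambda=\sum_e\alpha_eH_e^TH_e$ and $\det\Lambda=\Psi$. A \emph{routing} is an element of $(\C^d)^E$ which conserves momentum at each vertex. If $\mu$ is one routing, the others are $k_e=\mu_e+\sum_bH_{eb}\ell_b$, where $\ell\in(\C^d)^h=\C^n$. Put
\[
D_e(\ell)=k_e^2+m_e^2\ ,\qquad X=\sum_e\alpha_eD_e\ .
\]
The function $X$ has a unique critical point $\ell^*$. The corresponding \emph{harmonic} routing $k^*$ is characterised by $\sum_{e\in C}\pm\alpha_ek_e^*=0$ for every cycle $C$. We use the following classical formulae (see, for example, \cite{Nak71}):
\begin{equation}\label{V}
V:=X(\ell^*)=\frac{\Xi}{\Psi}\ ,\qquad\frac{\partial V}{\partial\alpha_e}=D_e(\ell^*)\ ,
\end{equation}
\begin{equation}\label{Kirchhoff}
k_e^*=\mu_e-\sum_f\alpha_f\,(H_e\Lambda^{-1}H_f^T)\,\mu_f=\sum_T\frac{\alpha^{E\setminus T}}{\Psi}\,\mu_e^T\ .
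\end{equation}
Here $\mu^T$ is the unique routing supported on $T$. The last equality is Kirchhoff's theorem. It shows that $k^*$ is bounded for $\alpha\in\R_{>0}^E$.

\subsection{Reminders on real algebraic geometry}\label{sect: real}
We use the dimension theory of semi-algebraic sets freely \cite{BCR98}. In particular, a semi-algebraic subset of $\R^n$ of dimension $<n$ lies in a hypersurface, that is, in the zero set of a non-zero polynomial. We also need two inequalities.

\emph{\L ojasiewicz's inequality} \cite[\S2.6]{BCR98}. Let $f\geq0$ be a continuous semi-algebraic function on a closed ball, with non-empty zero set $Y$. Then $\mathrm{dist}(x,Y)\leq Cf(x)^\vartheta$ for some $C,\vartheta>0$.

\emph{Wongkew's inequality} \cite{Won93}. Let $Y\subset\R^n$ be a hypersurface of degree $\leq p$, and let $0<s\leq t$. The points of a ball of radius $t$ which lie within distance $s$ of $Y$ have volume at most $C(n,p)\,s\,t^{n-1}$.

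\section{Canonical forms in arbitrary dimension}\label{sect: forms}

\subsection{The generalised Laplacian}
Fix linear maps $\chi,\overline\chi:\C^d\rightarrow M_s(\C)$ such that $\overline\chi(k)\chi(k)=k^2\,1_s$. Dirac matrices provide such maps for every $d$. For $d=2$ we take $k_1\pm\ii k_2$. For $d=4$ we take the complex $2\times2$ matrices of a quaternion and of its conjugate, extended $\C$-linearly. Define
\[
\widetilde\Lambda=\sum_e\alpha_e
\begin{pmatrix}H_e^TH_e\otimes1_s&H_e^T\otimes\chi(\mu_e)\\ H_e\otimes\overline\chi(\mu_e)&(\mu_e^2+m_e^2)1_s\end{pmatrix}\ .
\]
For $d=2,4$ this is the matrix of \cite[\S5]{Bro22}. A change of routing multiplies it on either side by constant unipotent matrices, so the forms \eqref{traces} are well-defined. At a given point $\alpha$ we may take $\mu=k^*$. At that point $\widetilde\Lambda$ is then block diagonal, with blocks $\Lambda\otimes1_s$ and $V1_s$. In particular $\det\widetilde\Lambda=\Xi^s$.

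\subsection{Forms of compact type}
For a set $A$ of $n$ edges, let $J_A=\det(\partial D_e/\partial\ell)_{e\in A}$, and write $\dd\alpha_A=\bigwedge_{e\in A}\dd\alpha_e$. The quadratic parts of the $D_e$ are invariant under $\mathrm{SO}_d$, so their Jacobian vanishes. Hence $J_A$ has degree $<n$ in $\ell$.

\begin{defn}
Let $\Delta=\sum_{b,b'}(\Lambda^{-1})_{bb'}\,\partial_{\ell_b}\cdot\partial_{\ell_{b'}}$. For $0\leq j<n/2$, put
\[
T_j=\Psi^{-d/2}\sum_{|A|=n}(\Delta^jJ_A)(\ell^*)\,\dd\alpha_A\ ,\qquad\tau_j=V^{j-n/2}\,T_j\ ,
\]
and define
\[
\tau=\frac{\pi^{n/2}}{(n-1)!}\sum_j\frac{\Gamma(n/2-j)}{4^jj!}\,\tau_j\ ,\qquad\rho=\dd\tau\ .
\]
\end{defn}

The form $T_j$ is homogeneous of degree $n/2-j$ and does not depend on the masses. For odd $d$, the forms $\tau$ and $\rho$ involve square roots and are defined up to a sign. For Euclidean kinematics, Gaussian integration gives
\begin{equation}\label{Gauss}
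\sum_A\dd\alpha_A\int_{\R^n}\ee^{-X}J_A\,\dd^n\ell=\pi^{n/2}\,\ee^{-V}\sum_j\frac{T_j}{4^jj!}\ .
\end{equation}
Replace $\alpha$ by $t\alpha$ and integrate against $\dd t/t$. This yields
\begin{equation}\label{momentum}
\tau=\sum_{|A|=n}\dd\alpha_A\int_{\R^n}\frac{J_A\,\dd^n\ell}{X^n}\ ,\qquad
\rho=-n\sum_{|A|=n+1}\dd\alpha_A\int_{\R^n}\frac{\det(D_e,\partial_\ell D_e)_{e\in A}}{X^{n+1}}\,\dd^n\ell\ .
\end{equation}
Algebraic identities proved for Euclidean kinematics hold for all complex kinematics, by Zariski density.

\begin{lem}\label{lem: projective}
The contraction of $T_j$ with the Euler vector field is zero. Hence $\tau_j$, $\tau$ and $\rho$ are projective forms.
\end{lem}

\begin{proof}
The contraction of the left-hand side of \eqref{Gauss} has coefficients
\[
\pm\int_{\R^n}\ee^{-X}\,\dd_\ell X\wedge\bigwedge_{e\in B}\dd_\ell D_e\ ,\qquad|B|=n-1\ ,
\]
which vanish by Stokes' theorem. The $T_j$ have distinct degrees of homogeneity, so each has zero contraction. Finally, $\tau_j$ is homogeneous of degree zero.
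\end{proof}

\begin{prop}\label{prop: comparison}
For $d=2,4$ one has $\rho=c\,\varpi^{n+1}$, where $c\neq0$ depends only on $d$ and $h$.
\end{prop}

\begin{proof}
We may assume Euclidean kinematics. Let $\mathbb K\cong\R^d$ be the complex numbers or the quaternions, and let $\mathcal P_{h+1}$ be the cone of positive definite Hermitian forms on $\mathbb K^{h+1}$. The function $X(\ell)$ is the value of the Hermitian form $\widetilde\Lambda$ at $(\ell,1)$.

For $X\in\mathcal P_{h+1}$ and tangent vectors $Y_0,\ldots,Y_n$, the ratios $f_i=Y_i/X$ are smooth functions on the closed oriented manifold $\mathbb{KP}^h$. Put
\[
\lambda_X(Y_0,\ldots,Y_n)=\int_{\mathbb{KP}^h}\sum_i(-1)^if_i\,\dd f_0\wedge\ldots\wedge\widehat{\dd f_i}\wedge\ldots\wedge\dd f_n\ .
\]
This is a $\mathrm{GL}_{h+1}(\mathbb K)$-invariant form on $\mathcal P_{h+1}$. On the affine chart the integrand is $\det(Y_i,\partial_\ell Y_i)X^{-n-1}\dd^n\ell$, so $\lambda$ pulls back to $-\rho/n$ by \eqref{momentum}. Taking $Y_0=1$ and $Y_1,\ldots,Y_n$ to be the real coordinates of $\ell$ shows that $\lambda\neq0$.

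The invariant forms on $\mathcal P_{h+1}$ are the free exterior algebra on the forms $\beta^{dk+1}=\tr((X^{-1}\dd X)^{dk+1})$, for $0\leq k\leq h$. This is classical; see \cite[\S\S1--2]{Dol14}. Thus $\lambda$ is a multiple of $\beta^{n+1}$ plus a polynomial in the lower generators. Now restrict to the matrices $X'\oplus1$, with $X'\in\mathcal P_h$. The $f_i$ become invariant under a circle rotating the last coordinate, so $\lambda$ restricts to zero. So does $\beta^{n+1}$, by the Amitsur--Levitzki theorem. The lower generators remain free on $\mathcal P_h$, so the polynomial is zero.
\end{proof}

\subsection{A normal form}\label{sect: normal}
Let $K$ be an algebraic closure of $\C(\alpha)$. Put $a_e=\alpha_e/V$, choose square roots $\sqrt{a_e}\in K$, and set
\[
\kappa_e=\sqrt{a_e}\,k_e^*\ ,\qquad\theta_e=a_eD_e(\ell^*)=\frac{\alpha_e}{V}\frac{\partial V}{\partial\alpha_e}\ .
\]
Let $W\subset K^E$ consist of the vectors $(\sqrt{a_e}\,z_e)$ with $z\in H_1(G;K)$. Let $\Pi$ be the orthogonal projector onto $W$, and let $u_e\in W$ be its columns, so that $u_e\cdot u_f=\Pi_{ef}$. Formula \eqref{Kirchhoff}, applied to a unit flow along $f$, gives
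\begin{equation}\label{Pi}
\Pi_{ef}=\sqrt{a_e}\sqrt{a_f}\,V\,H_e\Lambda^{-1}H_f^T=\frac{\sqrt{a_e}}{\sqrt{a_f}}\sum_{T\not\ni f}\frac{\alpha^{E\setminus T}}{\Psi}\,z^{T,f}_e\ ,
\end{equation}
where $z^{T,f}$ is the cycle in $T\cup f$ in which $f$ has coefficient $1$.

Taking $\mu=k^*$, we see that $\omega^{4k+1}$ and $\varpi^{2k+1}$ are the traces of the corresponding powers of $\sum_eu_eu_e^T\,\dd\log\alpha_e$ and of $Z=\sum_eZ_e\,\dd\log\alpha_e$. Here
\[
Z_e=\begin{pmatrix}u_eu_e^T\otimes1_s&u_e\otimes\chi(\kappa_e)\\ u_e^T\otimes\overline\chi(\kappa_e)&\theta_e1_s\end{pmatrix}
\]
acts on $(W\oplus K)\otimes K^s$, and $\sum_eZ_e$ is the identity.

Next, the substitution $y_e=\sqrt{a_e}\,(k_e-k_e^*)$ identifies the space of loop momenta with $W\otimes K^d$, and
\[
P_e:=a_eD_e=y_e^2+2\kappa_e\cdot y_e+\theta_e\ ,\qquad\sum_eP_e=1+\sum_ey_e^2\ .
\]
Let $z_1,\ldots,z_n$ be any orthonormal coordinates on $W\otimes K^d$, and $\Delta_z=\sum\partial^2/\partial z_i^2$. By the chain rule,
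\begin{equation}\label{taunormal}
\tau_j=\pm\sum_{|A|=n}\Big(\Delta_z^j\det(\partial_zP_e)_{e\in A}\Big)(0)\ \dd\log\alpha_A\ .
\end{equation}
Similarly, by \eqref{momentum}, the coefficient of $\dd\log\alpha_A$ in $\rho$ is a constant linear combination of the quantities $\big(\Delta_z^j\det(P_e,\partial_zP_e)_{e\in A}\big)(0)$.

\section{Canonical forms at infinity}\label{sect: infinity}

\subsection{Monomial absolute values}
Fix $w\in\R^E$. The formula
\[
\Big|\sum_\nu c_\nu\alpha^\nu\Big|_w=\max_{c_\nu\neq0}\ \ee^{\langle w,\nu\rangle}
\]
defines a non-Archimedean absolute value on $\C(\alpha)$. We extend it to $K$, and in this section denote it by $|\cdot|$. Let $\OO$, $\mm$ and $\F$ be its valuation ring, maximal ideal and residue field. If $f^2\in\C(\alpha)$, then
\begin{equation}\label{derivative}
|\alpha_e\,\partial f/\partial\alpha_e|\leq|f|\ .
\end{equation}
This is clear for polynomials, and follows in general by taking logarithmic derivatives.

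The absolute value of a vector or matrix is the maximum over its entries. That of a form $\eta=\sum\eta_A\,\dd\log\alpha_A$ is $\max|\eta_A|$. If $|\eta|\leq1$, its reduction $\overline\eta$ modulo $\mm$ is an alternating form on $\F^E$. Write $\one_\gamma\in\F^E$ for the indicator vector of $\gamma\subset E$. If $\eta$ is projective, then $\one_E$ lies in the kernel of $\overline\eta$. From \eqref{derivative}, \eqref{Kirchhoff}, \eqref{Pi} and the symmetry of $\Pi$ we obtain
\begin{equation}\label{basic}
|\theta_e|\leq1\ ,\quad|\rho|\leq|\tau|\ ,\quad|k_e^*|\leq1\ ,\quad|\Pi_{ef}|^2\leq\min\big(|a_e/a_f|,|a_f/a_e|\big)\ .
\end{equation}

Call $e$ \emph{long} if $|a_e|>1$, and \emph{short} if $|a_e|<1$. Since $|V|\leq\max|\alpha_e|$, not all edges are short. A \emph{level} is a maximal set of edges on which $|a_e|$ is constant. Fix a spanning tree $T$ of minimal total weight for $w$, so that $|\Psi|=|\alpha^{E\setminus T}|$.

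A free $\OO$-module with a symmetric bilinear form is unimodular if its discriminant is a unit. Such a module has an orthonormal basis, because $\OO$ is local, $2$ is invertible, and all units are squares. The image of a self-adjoint projector on it is again unimodular.

\begin{lem}\label{lem: forests}
Let $F$ be a spanning forest with two components such that $|\alpha^{E\setminus F}|>|\Xi|$. Then at most one massive edge joins the two components. If $m$ denotes its mass, or $0$ when there is none, then $q_{I(F)}^2+m^2=0$.
\end{lem}

\begin{proof}
If two massive edges $e,f$ join the components, then $\alpha^{E\setminus F}\alpha_e/\alpha_f$ and $\alpha^{E\setminus F}\alpha_f/\alpha_e$ occur in $\Xi$, with coefficients $m_e^2$ and $m_f^2$. This forces $|\alpha^{E\setminus F}|\leq|\Xi|$. Otherwise the coefficient of $\alpha^{E\setminus F}$ in $\Xi$ is $q_{I(F)}^2+m^2$, and it must vanish.
\end{proof}

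The lemma applies in particular to $F=T\setminus e$ when $e\in T$ is long.

\subsection{The off-shell case}

\begin{prop}\label{prop: offshell}
Suppose that (O) holds, or that there are no long edges. Let $\eta$ be a canonical form or one of the $\tau_j$. Then $|\eta|\leq1$. If $\gamma$ is a level consisting of long or of short edges, then $\one_\gamma$ lies in the kernel of $\overline\eta$. Furthermore:

(i). If $\gamma$ contains a heaviest edge of some cycle, then $\overline\tau_j=0$ for all $j$.

(ii). If not, then $\one_e$ lies in the kernel of $\overline\eta$ for every $e\in\gamma$.
\end{prop}

\begin{proof}
We first check that $|\kappa_e|\leq1$ for all $e$, and that $|\kappa_e|,|\theta_e|<1$ for $e$ long or short. For edges which are not long this follows from $|k_e^*|\leq1$. Let $e$ be long. If $e\in T$, then lemma \ref{lem: forests} and (O) give $\mu_e^T=0$ and $m_e=0$. If $e\notin T$, then $\mu_e^T=0$, and $m_e^2=0$ because it is the coefficient of $\alpha_e\alpha^{E\setminus T}$ in $\Xi$. Therefore $\kappa_e=-\sum_f\Pi_{ef}\sqrt{a_f}\,\mu_f^T$, where no long $f$ contributes. By \eqref{basic} we have $|\kappa_e|<1$, and $\theta_e=\kappa_e^2$.

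Choose an orthonormal basis of $\Pi\OO^E$. All $Z_e$ and $P_e$ then have coefficients in $\OO$, so $|\eta|\leq1$ by \S\ref{sect: normal}. By \eqref{basic}, $\overline\Pi$ is block diagonal with respect to the levels. Let $\overline W_\gamma$ be the image of the block indexed by $\gamma$. By \eqref{Pi}, it is non-zero exactly when some edge of $\gamma$ lies outside some minimal spanning tree, which is case (i).

For $e\in\gamma$ we have $\overline P_e=\overline y_e^{\,2}$, and the other $\overline P_f$ do not depend on the summand $\overline W_\gamma\otimes\F^d$. In case (i), an infinitesimal rotation of $\F^d$ acting on this summand is a non-zero vector field which kills every $\overline P_e$. So all the Jacobians in \eqref{taunormal} reduce to zero, and $\overline\tau_j=0$, $\overline\rho=0$. In case (ii), $\overline P_e=0$ and $\overline Z_e=0$ for $e\in\gamma$, which proves (ii).

It remains to contract the traces \eqref{traces} with $\one_\gamma$. We have $\overline Z_e\overline Z_f=\overline Z_f\overline Z_e=0$ for $e\in\gamma$, $f\notin\gamma$. Since $\sum Z_e=1$, the contraction of $\tr(\overline Z^{2k+1})$ with $\one_\gamma$ is
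\[
(2k+1)\,\tr\Big(\big(\textstyle\sum_{e\in\gamma}\overline Z_e\,\dd\log\alpha_e\big)^{2k}\Big)\ .
\]
This vanishes, like the trace of any positive even power of a matrix of $1$-forms. The same argument applies to $\omega^{4k+1}$.
\end{proof}

\subsection{Collinear and eikonal edges}
Now assume (W). The vectors $\kappa_e$ need no longer be integral, and we must control the directions in which they are large. For legs $i,j$, let $c^{ij}\in\C(\alpha)^E$ be the harmonic scalar flow with a unit source at $i$ and a unit sink at $j$. Then $|c_e^{ij}|\leq1$, $c^{ij}+c^{jk}=c^{ik}$, and $k_e^*=\sum_ic_e^{ij}q_i$ for any $j$. Put
\[
\widehat c_e^{\,ij}=\sqrt{a_e}\,c_e^{ij}\ ,\qquad t_e=\max\Big(1,\max_{i,j}|\widehat c_e^{\,ij}|\Big)\ .
\]
Thus $|\kappa_e|\leq t_e$. If $t_e>1$, then $e$ is long and $t_e\leq|a_e|^{1/2}$.

\begin{lem}\label{lem: colour}
Suppose that $t_e>1$. There is a unique leg $i$, called the \emph{colour} of $e$, such that
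\[
|\widehat c_e^{\,ij}|=t_e\quad\hbox{ and }\quad|\widehat c_e^{\,jk}|\leq t_e^{-1}\qquad\hbox{ for all }j,k\neq i\ .
\]
Hence $\kappa_e=\xi_eq_i+\kappa'_e$, with $|\xi_e|=t_e$ and $|\kappa_e'|\leq t_e^{-1}$. If $q_i^2\neq0$, then $t_e^2=|a_e|$ and every $c_e^{kl}$ lies within distance $t_e^{-2}$ of a complex constant.
\end{lem}

\begin{proof}
Let $i,j,k,l$ be distinct, and put $Y=\sum_e\alpha_ec_e^{ij}c_e^{kl}$. Polarising \eqref{V} for zero masses shows that $\partial Y/\partial\alpha_e=c_e^{ij}c_e^{kl}$. It also shows that $\Psi Y$ is a signed sum of the monomials $\alpha^{E\setminus F}$, over forests which separate $i$ from $j$ and $k$ from $l$. These have at least two legs on each side, so $|Y|\leq|V|$ by lemma \ref{lem: forests} and (W). By \eqref{derivative},
\begin{equation}\label{fourpoint}
|\widehat c_e^{\,ij}\,\widehat c_e^{\,kl}|\leq1\ .
\end{equation}
Join two legs $i,j$ if $|\widehat c_e^{\,ij}|=t_e$. By the ultrametric inequality, if $i$ and $j$ are joined then every other leg is joined to one of them. By \eqref{fourpoint}, no two joined pairs are disjoint. A connected graph on $r\geq4$ vertices with no two disjoint edges is a star. Let $i$ be its centre. The bound on $\widehat c_e^{\,jk}$ follows from \eqref{fourpoint}, and we take $\xi_e=\widehat c_e^{\,ij}$ for some $j\neq i$.

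Suppose that $q_i^2\neq0$, and write $c=c_e^{ij}$. From $|\kappa_e^2+a_em_e^2|=|\theta_e|\leq1$ we obtain
\[
|c^2q_i^2+m_e^2|\leq|a_e|^{-1}<|c|^2\ .
\]
Hence $m_e\neq0$ and $|c|=1$, and $c$ lies within $|a_e|^{-1}=t_e^{-2}$ of a square root of $-m_e^2/q_i^2$. Each $c_e^{kl}$ lies within $t_e^{-2}$ of $0$ or $\pm c$.
\end{proof}

An edge of colour $i$ is called \emph{collinear} if $q_i^2=0$, and \emph{eikonal} otherwise. Define
\[
t_{ef}=\begin{cases}\max(t_e/t_f,\,t_f/t_e)&\hbox{ if $e,f$ are collinear of the same colour}\ ,\\ t_et_f&\hbox{ otherwise}\ .\end{cases}
\]
In both cases $t_{ef}\geq\max(t_e/t_f,t_f/t_e)$, and it follows that $t_{eg}\leq t_{ef}\,t_{fg}$.

\begin{lem}\label{lem: decay}
For all $e,f$ one has $|\Pi_{ef}|\leq t_{ef}^{-1}$ and $|\overline\chi(\kappa_e)\chi(\kappa_f)|\leq t_{ef}$.
\end{lem}

\begin{proof}
The second inequality follows from lemma \ref{lem: colour}, since $\overline\chi(q_i)\chi(q_i)=0$ if $q_i^2=0$. For the first, differentiate \eqref{Kirchhoff}:
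\begin{equation}\label{variation}
\sqrt{a_e}\ \alpha_f\frac{\partial c_e^{kl}}{\partial\alpha_f}=-\Pi_{ef}\,\widehat c_f^{\,kl}\ .
\end{equation}
By \eqref{derivative}, $|\Pi_{ef}|\,|\widehat c_f^{\,kl}|\leq|\widehat c_e^{\,kl}|$. Together with $|\Pi_{ef}|\leq1$, this gives $|\Pi_{ef}|\leq t_e/t_f$. By symmetry the claim follows if one of the edges has no colour, or if both are collinear of the same colour. If $f$ has colour $i$ and $e$ has colour $j\neq i$, take $k=i$ and $l\neq i,j$ to obtain $|\Pi_{ef}|\,t_f\leq t_e^{-1}$. If $e$ is eikonal, subtract a constant from $c_e^{kl}$ before applying \eqref{derivative}. This bounds \eqref{variation} by $t_e^{-1}$, and settles the remaining case.
\end{proof}

For each leg with $q_i^2=0$, choose null vectors $p_i,p_i'\in\C^d$ with $p_i\cdot p_i'=1$ and $q_i\in\C p_i$. If $e$ is collinear of colour $i$, let $g_e\in\mathrm{SO}_d(K)$ multiply $p_i$ by $\xi_e$ and $p_i'$ by $\xi_e^{-1}$, and fix their orthogonal complement. For all other edges let $g_e=1$. The lattices $L_e=g_e\OO^d$ are unimodular, and $|g_e^{-1}g_f|\leq t_{ef}$. By lemma \ref{lem: decay}, $\Pi_{ef}L_f\subset L_e$. So $\Pi$ preserves $\bigoplus_eL_e$, and
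\[
M=\Pi\Big(\bigoplus_eL_e\Big)\ \subset\ W\otimes K^d
\]
is a unimodular lattice of rank $n$.

\begin{prop}\label{prop: bounded}
Assume (W). The polynomials $P_e$ have coefficients in $\OO$ with respect to a basis of $M$. Every canonical form $\eta$, and every $\eta=\tau_j$, satisfies $|\eta|\leq1$.
\end{prop}

\begin{proof}
If $e$ is not eikonal, then $\kappa_e\in L_e$, and $y_e\in L_e$ for $y\in M$. If $e$ is eikonal, then $|\Pi_{ef}|\leq(t_et_f)^{-1}$ for all $f$, so $|y_e|\leq t_e^{-1}$ on $M$, while $|\kappa_e|\leq t_e$. In both cases $P_e$ is integral. An orthonormal basis of $M$ in \eqref{taunormal} now gives $|\tau_j|\leq1$, whence $|\rho|\leq1$.

The coefficients of $\omega^{4k+1}$ are polynomials in the $\Pi_{ef}$. Those of $\varpi^{2k+1}$ are sums of such polynomials and of traces of products of the scalars $\theta_e$ and the matrices
\[
\Pi_{f_0f_1}\Pi_{f_1f_2}\cdots\Pi_{f_{p-1}f_p}\ \overline\chi(\kappa_{f_0})\chi(\kappa_{f_p})\ ,\qquad p\geq1\ .
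\]
These matrices are integral, by lemma \ref{lem: decay} and the inequality $t_{eg}\leq t_{ef}t_{fg}$.
\end{proof}

\subsection{Counting propagators}
The next result is where the dimension enters. It expresses the fact that $g$ soft or collinear loops have $dg$ momentum components, whereas at most $3g$ independent propagators depend on them.

\begin{prop}\label{prop: count}
Assume (W) and $d\geq3$. If some long edge is not a bridge, then $\overline\tau_j=0$ for all $j$.
\end{prop}

\begin{proof}
\emph{Step 1: the hard subgraph.} Choose a vertex $o$ such that every component of $T\setminus o$ carries at most $r/2$ legs. Delete the long edges from $G$, and let $\gamma$ be the component which contains $o$. Put $\Gamma=G/\gamma$, and let $v_0$ be the image of $\gamma$. Then $g=h_\Gamma\geq1$, and all edges at $v_0$ are long. Since $T$ is minimal, $T\cap\gamma$ spans $\gamma$. So the image $T'$ of $T$ is a spanning tree of $\Gamma$.

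Call the $g$ edges of $\Gamma\setminus T'$ \emph{chords}, and the components of $T'\setminus v_0$ \emph{branches}. The \emph{root} of a branch is the edge of $T'$ which joins it to $v_0$. A branch carries at most $r/2\leq r-2$ legs, and its root is long. By lemma \ref{lem: forests} and (W), it therefore carries at most one leg. If it carries leg $i$, then its root $e$ has colour $i$. Indeed, for every $j\neq i$ the monomial $\alpha^{E\setminus T}$ occurs in $\Psi c_e^{ij}$ by \eqref{Kirchhoff}, so that $|c_e^{ij}|=1$.

Call a half-edge at $v_0$ \emph{marked} if it belongs to a chord, or to the root of a branch which contains an end of a chord but no leg. Let $x$ be the number of marked half-edges. Since there are $2g$ chord ends, $x\leq2g$.

\emph{Step 2: the $\overline P_e$ for $e\notin\gamma$ span, modulo constants, a space of dimension at most $3g-x$.} The momentum through an edge of $T'$ is the signed sum of the momenta of the chord ends and legs which lie beyond it. Any two of these sets are nested or disjoint. Such a family of subsets of a set of size $p\geq1$ has at most $p-1$ members of size $\geq2$. Summing over branches gives at most $2g-x$ sets of size $\geq2$. The other edges of $T'$ carry a constant momentum, or the momentum of a chord up to sign. So $\Gamma$ carries at most $3g-x$ non-constant momenta, up to sign. Finally, if $k_e=\pm k_f$ and $|a_e|\leq|a_f|$, then $P_e-(a_e/a_f)P_f$ is a constant in $\OO$.

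\emph{Step 3: there is a subspace $U\subset\overline M=M/\mm M$, of dimension at least $dg-x$, such that the $\overline P_e$ for $e\in\gamma$ are invariant under translation by $U$.} For $e\in\gamma$ we have $L_e=\OO^d$. By \eqref{Pi} for the graph $\gamma$, the elements of $M$ supported on $\gamma$ form a unimodular lattice of rank $dh_\gamma$. Its orthogonal complement $M'$ is a direct summand of $M$ of rank $dg$.

For $y\in M$, the vectors $\phi_e=y_e/\sqrt{a_e}$ form a cycle of $G$. If $e$ is long, then $\phi_e\in a_e^{-1/2}L_e\subset\OO^d$. Its reduction $\overline\phi_e$ is a linear function of $\overline y$. It vanishes unless $e$ is collinear, and takes values in the line $\F p_i$ if $e$ is collinear of colour $i$. We claim that for each $i$,
\begin{equation}\label{conservation}
\sum\pm\overline\phi_e=0\ ,\qquad\hbox{ summed over the half-edges at $v_0$ of colour $i$}\ .
\end{equation}
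It suffices to check this on the generators $y_e=\Pi_{ef}v$ of $M$, where $v\in L_f$. For these, lemma \ref{lem: decay} gives $\overline\phi_e=0$ unless $e$ and $f$ are collinear of the same colour. So \eqref{conservation} is either trivial, or is the reduction of the cycle condition at $v_0$.

Let $U\subset\overline M'$ be defined by $\overline\phi_e=0$ for the marked half-edges. Then $\dim U\geq dg-x$. On $U$, the $\overline\phi_e$ vanish for the unmarked half-edges as well. For the root of a branch without chord ends, $\phi_e=0$ identically. The other unmarked roots have distinct colours, so \eqref{conservation} applies to them.

Now let $y\in M'$ reduce to an element of $U$. The restriction of $\phi$ to $\gamma$ is harmonic, by the definition of $M'$, and its sources lie in $\mm^d$. By \eqref{Kirchhoff} for $\gamma$, we have $|y_e|\leq|\phi_e|<1$ for $e\in\gamma$. This proves the assertion of step 3.

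\emph{Step 4.} For $v\in\F^E$ write $\overline P_v=\sum v_e\overline P_e$. Let $N\subset\F^E$ consist of those $v$ for which $\overline P_v$ is invariant under translation by $U$. By steps 2 and 3,
\[
\mathrm{codim}\,N\leq3g-x\leq\dim U\ .
\]
Since $x\leq 2g$ we have $U\neq0$. Since $\sum\overline P_e-1$ is a non-degenerate quadratic form, it follows that $\one_E\notin N$. So $\F^E$ has a basis consisting of $\one_E$, a basis of $N$, and fewer than $\dim U$ other vectors.

Evaluate $\overline\tau_j$ on $n$ of these basis vectors $v_1,\ldots,v_n$. If one of them is $\one_E$, the result is zero by lemma \ref{lem: projective}. Otherwise, fewer than $\dim U$ of the functions $\overline P_{v_i}$ have a non-zero derivative along $U$. Their Jacobian then vanishes identically, and the result is zero by \eqref{taunormal}.
\end{proof}

\begin{cor}\label{cor: support}
Suppose that no $D_e$ vanishes identically. Assume either (O), or (W) and $d\geq3$, or that there are no long edges. Let $\eta$ be of compact type, or one of the $\tau_j$. If $\overline\eta\neq0$, then there are no long edges, the short edges form a forest, and $\one_e$ lies in the kernel of $\overline\eta$ for each short edge $e$.
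\end{cor}

\begin{proof}
For a bridge $e$ the function $D_e$ is a non-zero constant, so $|a_e|=|\theta_e|\leq1$. Hence any long edge lies on a cycle, and propositions \ref{prop: offshell} (i) and \ref{prop: count} show that there are none. The other assertions follow from proposition \ref{prop: offshell}.
\end{proof}

\section{Canonical integrals and Stokes' formula}\label{sect: Stokes}

\subsection{Proof of theorem \ref{thm: absolute}}
Identify $\sigma_G$ with $\R^E/\R\one_E$ by $\alpha_e=\ee^{w_e}$. The coefficients of a canonical form are polynomials divided by non-negative powers of $\sqrt\Psi$ and $\sqrt\Xi$. The coefficients of $\Psi$ are positive, and (P) holds. So the ordinary absolute values satisfy
\begin{equation}\label{comparison}
|\eta_A(\ee^w)|\leq C\,|\eta|_w\ .
\end{equation}
Part (iii) now follows from proposition \ref{prop: bounded}.

If some $D_e$ vanishes identically, then $\eta$ does not involve $\alpha_e$. Being projective of degree $|E|-1$, it is zero. So assume that this is not the case, and let $w$ be non-constant. In case (i), proposition \ref{prop: offshell} provides a vector in the kernel of $\overline\eta$ which is independent of $\one_E$. In case (ii), corollary \ref{cor: support} does the same. Since $\overline\eta$ has degree $|E|-1$, it vanishes. Thus $|\eta|_w<1$.

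If $\eta\neq0$, the function $w\mapsto\log|\eta|_w$ on $\R^E/\R\one_E$ is continuous and positively homogeneous. It is therefore at most $-c\|w\|$ for some $c>0$, and the integral converges by \eqref{comparison}. \qed

\subsection{Stokes' formula}

\begin{thm}\label{thm: Stokes}
Assume (P), and either (O), or (W) and $d\geq3$. Suppose that no $D_e$ vanishes identically. If $\eta$ is of compact type and of degree $|E|-2$, then
\[
\int_{\sigma_G}\dd\eta=\sum_e\int_{\sigma_{G/e}}\eta\ .
\]
The sum is over the edges which are not tadpoles and satisfy $\Xi_{G/e}\neq0$, and the faces carry the induced orientations. All the integrals converge absolutely.
\end{thm}

\begin{proof}
The form $\dd\eta$ is of compact type, so the left-hand side converges. Suppose that $|\eta|_w=1$. The kernel of $\overline\eta$ has dimension at most $2$. By corollary \ref{cor: support}, there is no long edge, and there is at most one short edge, which is not a tadpole. So $w$ lies on a ray $-\R_{\geq0}\one_e$, for an edge $e$ as in the statement, or is constant. The function $\log|\eta|_w$ is piecewise linear and $\leq0$. By \eqref{comparison}, the coefficients of $\eta$ therefore decay exponentially with the distance from the union of these rays and the origin.

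Apply Stokes' theorem to the polytope $\max w_e-\min w_e\leq L$, and let $L\rightarrow\infty$. Only the parts of the boundary within distance $\sqrt L$ of the rays contribute in the limit. Near the ray of $e$, the boundary is the graph $w_e=\max_{f\neq e}w_f-L$ over a subset of $\sigma_{G/e}$. There $\eta$ is dominated by an integrable function independent of $L$. It tends pointwise to its restriction to $\alpha_e=0$, which is the same canonical form for $G/e$.
\end{proof}

\begin{rem}\label{rem: epsilon}
Take Minkowski momenta and squared masses $m_e^2-\ii\ve$, with $\mathrm{Im}\,m_e^2\leq0$ and $\ve>0$. Each coefficient of $-\mathrm{Im}\,\Xi$ is at least the corresponding coefficient of $\ve\Psi\sum\alpha_e$. So (P) holds, and there are no long edges for any $w$. Also, no $D_e$ vanishes identically. The two preceding proofs therefore apply, to forms of compact type and to the $\tau_j$. In particular $I_G(\ve)$ converges absolutely, and
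\begin{equation}\label{reduction}
I_G(\ve)=\sum_{e\ \mathrm{not\ a\ tadpole}}\ \int_{\sigma_{G/e}}\tau(q,m^2-\ii\ve)\ .
\end{equation}
\end{rem}

\section{Time-ordered cuts}\label{sect: cuts}

In this section and the next, all momenta lie in Minkowski space, and the space of loop momenta is identified with $\R^n$. For $S\subset E$, let $\Gamma_S$ be the graph obtained by contracting all edges outside $S$.

\begin{defn}
Let $S$ be a non-empty set of edges with real masses. The \emph{time-ordered cut} $Y_S(q)\subset\R^n$ consists of the loop momenta for which $D_e=0$ for all $e\in S$, and for which $\Gamma_S$ has no oriented cycle along which every edge carries positive energy. We say that the cuts are \emph{proper} at $q$ if
\[
\dim Y_S(q)\leq n-|S|\qquad\hbox{ for all such }S\ .
\]
A set of negative dimension is understood to be empty.
\end{defn}

Call $G$ \emph{reduced} if it has no bridge, and no two-edge cut with all legs on one side.

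\begin{thm}\label{thm: proper}
Let $d\geq4$, let $G$ be reduced, and let the masses be stable. Then the cuts are proper for all $q$ outside a closed, nowhere dense, semi-algebraic subset of $Q$.
\end{thm}

\begin{proof}
A mass shell with the origin removed is a manifold whose tangent space at $p$ is $p^\perp$. So the sum map from a product of $j$ such shells to Minkowski space is a submersion, except where all $j$ vectors are parallel. In particular $Q$ is a manifold of dimension $(d-1)r-d$. We may assume it is non-empty.

Fix $S$, and let $\Gamma_S$ have $v$ vertices and $g=|S|-v+1$ loops. Since $G$ is reduced, every vertex of $\Gamma_S$ has valency at least $3$, counting legs. Let $\mathcal Y$ be the set of pairs consisting of $q\in Q$ and a routing on $\Gamma_S$ which satisfies the conditions of the definition. We shall prove that
\begin{equation}\label{total}
\dim\mathcal Y\leq(d-1)(r+|S|)-dv=\dim Q+dg-|S|\ .
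\end{equation}
The fibres of $\mathcal Y\rightarrow Q$ then have dimension $\leq dg-|S|$ outside a semi-algebraic set of smaller dimension than $Q$, whose closure is nowhere dense. The remaining loop momenta contribute $n-dg$ dimensions to $Y_S(q)$, so the theorem will follow.

Decompose $\mathcal Y$ according to the signs of all energies, and consider one piece. An on-shell edge of zero energy has zero momentum and zero mass. Call it \emph{soft}, and let $s$ be the number of soft edges. Orient every other line so that its energy is positive. There are no oriented cycles, so we can order the vertices in such a way that all oriented edges go forwards.

Choose the momenta of the incoming legs first. Then, at each vertex in turn, choose the outgoing momenta, whose sum is already known. For a vertex with $j$ outgoing lines, write the dimension of this choice as $(d-1)j-d$ plus an \emph{excess}. The piece then has dimension at most
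\[
(d-1)(r+|S|-s)-dv+\sum(\hbox{maximal excesses})\ .
\]
We must show that the excesses add up to at most $(d-1)s$. This is an allowance of $(d-1)/2$ for each soft half-edge. Let a vertex have $i$ incoming and $j$ outgoing lines. By conservation of energy, $i=0$ if and only if $j=0$. There are five cases.

\begin{enumerate}
\item $i=j=0$. The excess is $d$. There are at least three soft half-edges, and $3(d-1)/2\geq d$.
\item $i=j=1$. The excess is at most $1$. There is a soft half-edge, and $(d-1)/2\geq1$.
\item $i\geq2$, $j\geq2$. The non-parallel choices form a manifold of dimension $(d-1)j-d$. The parallel ones have dimension at most $j-1$, which is smaller. The excess is at most $0$.
\item $i\geq2$, $j=1$. The excess is at most $1$.
\item $i=1$, $j\geq2$. The mass of a sum of future-pointing causal vectors is at least the sum of their masses, with equality only if they are parallel. By stability, equality holds here. So the choice has dimension at most $j-1$, and the excess is at most $(d-1)-(d-2)j\leq3-d\leq-1$.
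\end{enumerate}
This proves \eqref{total} if there are at least as many vertices of type (5) as of type (4). Reversing the direction of time preserves dimensions and exchanges these two types. So \eqref{total} holds in all cases.
\end{proof}

\section{The Feynman prescription}\label{sect: Feynman}

By \eqref{reduction}, it suffices to study
\[
\mathcal J(\ve)=\int_{\sigma_G}\tau(q,m^2-\ii\ve)
\]
for a graph $G$ with $n+1$ edges. Put $\ve_e=\ve-\mathrm{Im}\,m_e^2\geq\ve$. In this section $D_e$, $X$ and $V$ are formed with the real parts of the $m_e^2$, and the symbols $a_e$ and $P_e$ have a new meaning given below. Constants may depend on the graph and the kinematics, but not on $\ve\geq0$.

\subsection{Dyadic decomposition}
Integrals of a polynomial against $\ee^{-\ii X}$ are understood as Fresnel integrals. That is, they are limits with a smooth cut-off tending to $1$, and the convergence is locally uniform in $\alpha\in\R_{>0}^E$. The analogue of \eqref{Gauss} is
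\[
\sum_A\dd\alpha_A\int_{\R^n}\ee^{-\ii X}\bigwedge_{e\in A}\dd_\ell D_e=c_1\,\ee^{-\ii V}\sum_j\frac{T_j}{(4\ii)^jj!}\ ,\qquad c_1\neq0\ .
\]
By lemma \ref{lem: projective}, this form equals $f(\alpha)\,\Omega$ for a function $f$, where $\Omega$ is the contraction of $\dd\alpha_E$ with the Euler vector field. So for \emph{every} edge $e_0$,
\begin{equation}\label{anyedge}
f(\alpha)=\pm\frac1{\alpha_{e_0}}\int_{\R^n}\ee^{-\ii X}\bigwedge_{e\neq e_0}\dd_\ell D_e\ .
\end{equation}
Write $V_\ve=V-\ii\sum\ve_e\alpha_e$. The formula
\[
\int_0^\infty\ee^{-\ii tV_\ve}\,t^{n/2-j}\,\frac{\dd t}t=\Gamma(n/2-j)\,(\ii V_\ve)^{j-n/2}
\]
shows that, for $\ve>0$,
\begin{equation}\label{Schwinger}
\mathcal J(\ve)=c_2\int_{\R_{>0}^E}f(\alpha)\,\ee^{-\sum\ve_e\alpha_e}\,\dd\alpha_E\ .
\end{equation}
This integral converges absolutely. Indeed, for fixed $\ve$ the functions $|V_\ve|$ and $\sum\ve_e\alpha_e$ are comparable, and each $\tau_j$ is integrable by remark \ref{rem: epsilon}.

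Choose a smooth function $\varphi$ supported in $[1/2,2]$ with $\sum_{k\in\Z}\varphi(2^kx)=1$ for $x>0$. For $a\in(2^\Z)^E$, let $\mathcal J_a(\ve)$ be the integral in \eqref{Schwinger} with the factor $\prod_e\varphi(\alpha_e/a_e)$ inserted. It is defined for $\ve=0$ as well, and $\mathcal J=c_2\sum_a\mathcal J_a$ for $\ve>0$. Put
\[
P_e=a_eD_e\ ,\qquad R=R(a)=\max_e\max(a_e,a_e^{-1})\ .
\]
Substituting \eqref{anyedge} and integrating over $\alpha$ first, we find
\begin{equation}\label{piece}
\mathcal J_a(\ve)=\pm\int_{\R^n}\prod_e\psi_e(P_e)\bigwedge_{e\neq e_0}\dd P_e\ ,\qquad
\psi_e(p)=\int\varphi(x)\,\ee^{-\ve_ea_ex-\ii px}\,\dd x\ ,
\end{equation}
except that $\varphi(x)/x$ replaces $\varphi(x)$ for $e=e_0$. For every $N$ we have
\[
|\psi_e(p)|\leq C_N\,\ee^{-\ve_ea_e/4}(1+|p|)^{-N}\ .
\]
By B\'ezout's theorem, each fibre of the map $P'=(P_e)_{e\neq e_0}:\R^n\rightarrow\R^n$ contains at most $2^n$ points where the Jacobian is non-zero. Changing variables to $P'$ shows that \eqref{piece} converges absolutely, which justifies removing the cut-off. It also shows, after applying the same argument to the derivative in $\ve$, that
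\begin{equation}\label{trivial}
|\mathcal J_a(\ve)|\leq C\,\ee^{-\sum\ve_ea_e/4}\ ,\qquad|\mathcal J_a(\ve)-\mathcal J_a(0)|\leq C\,\ve R\ .
\end{equation}

\subsection{Localisation}
Fix $\delta>0$. Let $B_a\subset\R^n$ be the set of loop momenta for which there is an $\alpha\in\prod_e[a_e/2,2a_e]$ such that
\begin{equation}\label{Ba}
|P_e|\leq R^\delta\quad\hbox{ and }\quad\|k_e-k_e^*(\alpha)\|\leq3R^\delta a_e^{-1/2}\qquad\hbox{ for all }e\ .
\end{equation}
Here $\|\cdot\|$ is the positive definite norm on the real components.

\begin{lem}\label{lem: local}
For any choice of $e_0$, one has $|\mathcal J_a(\ve)|\leq C_\delta\big(\mathrm{vol}\,P'(B_a)+R^{-1}\big)$.
\end{lem}

\begin{proof}
Give $\R^n$ the norm whose square is $\sum_ea_e\|H_e\ell\|^2$. Let $\mathcal K$ be the set of points $\ell^*(\alpha)$ with $\alpha\in\prod_e[a_e/2,2a_e]$. Mollify, at unit scale, the indicator function of the $2R^\delta$-neighbourhood of $\mathcal K$. This gives a function $\zeta$ which is $1$ within distance $R^\delta$ of $\mathcal K$ and $0$ beyond distance $3R^\delta$. Its derivatives are bounded independently of $a$.

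Fix such an $\alpha$, and use the coordinates $z=\Lambda^{1/2}(\ell-\ell^*)$. Their norm is comparable to the one above, uniformly in $a$. In these coordinates $X-V$ is a fixed non-degenerate quadratic form, and the $P_e$ are quadratic polynomials with coefficients $O(R)$. The function $1-\zeta$ vanishes for $\|z\|\leq R^\delta/2$, and each integration by parts against $\ee^{-\ii X}$ gains a factor $\|z\|^{-1}$. Hence
\[
\int_{\R^n}(1-\zeta)\,\ee^{-\ii X}\bigwedge_{e\neq e_0}\dd P_e=O(R^{-1})\ ,
\]
uniformly in $\alpha$. We may therefore insert $\zeta$ in \eqref{piece} with an error $O(R^{-1})$. By the rapid decay of the $\psi_e$, the region where some $|P_e|>R^\delta$ contributes $O(R^{-1})$. What remains lies in $B_a$, and contributes at most $C\,\mathrm{vol}\,P'(B_a)$.
\end{proof}

\subsection{Volume estimates}

\begin{prop}\label{prop: decay}
There are $C,c>0$ such that $|\mathcal J_a(\ve)|\leq CR^{-c}$ whenever $\min a_e=R^{-1}$. If the cuts are proper at $q$, such a bound holds for all $a$.
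\end{prop}

\begin{proof}
By \eqref{trivial} we may assume that $R$ is large. The point $(\log a_e/\log R)_e$ lies on the boundary of the cube $[-1,1]^E$. By compactness, it suffices to fix a point $b$ of that boundary and to prove the bound when
\[
R^{b_e-\delta}\leq a_e\leq R^{b_e+\delta}\qquad\hbox{ for all }e\ ,
\]
for some $\delta>0$ depending on $b$. We use the same $\delta$ in lemma \ref{lem: local}. Let $\beta$ be the smallest non-zero $|b_e|$, and take $\delta<\beta/100$. Consider a point of $B_a$. Since $k^*$ is bounded, \eqref{Ba} gives $k_e=O(R^{2\delta})$ whenever $b_e\geq0$.

\emph{Ultraviolet case: the set $\gamma=\{e:b_e<0\}$ is non-empty.} This is the only case needed for the first assertion. The restriction of $k$ to $\gamma$ is a flow with sources $O(R^{2\delta})$. Routing these sources through a spanning forest of $\gamma$, we can write $k_e=z_e+O(R^{2\delta})$ for $e\in\gamma$, where $z\in H_1(\gamma)\otimes\R^d$. On $\gamma$ we also have $k_e=O(R^\delta a_e^{-1/2})$. It follows that
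\[
P_e=a_ez_e^2+O\big(a_e^{1/2}R^{3\delta}+a_eR^{4\delta}\big)=a_ez_e^2+O(R^{-\beta/3})\qquad\hbox{ for }e\in\gamma\ .
\]
If $\gamma$ is a forest, then $z=0$. Choosing $e_0\notin\gamma$, we see that $P'(B_a)$ lies within $O(R^{-\beta/3})$ of a coordinate hyperplane.

Suppose that $h_\gamma>0$. By Lorentz invariance, the points $(z_e^2)_{e\in\gamma}$ form a set of dimension $<dh_\gamma$. The functions $(D_e)_{e\notin\gamma}$ depend only on the loop momenta of $G/\gamma$, so their values form a set of dimension $\leq n-dh_\gamma$. The product of the two sets has dimension $<n$, so its projection forgetting $e_0$ lies in a hypersurface. Rescaling the coordinates by the $a_e$ does not change its degree. So again $P'(B_a)$ lies within $O(R^{-\beta/3})$ of a hypersurface of bounded degree.

In both situations Wongkew's inequality gives $\mathrm{vol}\,P'(B_a)=O(R^{n\delta-\beta/3})$. This suffices if $\delta$ is small.

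\emph{Infrared case: all $b_e\geq0$.} The set $S=\{e:b_e>0\}$ is non-empty. If it contains an edge with $\mathrm{Im}\,m_e^2<0$, then \eqref{trivial} gives the bound. So assume that its masses are real, and choose $e_0\in S$.

For $e\in S$, both $D_e$ and $k_e-k_e^*$ are $O(R^{-\beta/3})$. In particular the routing $(k_e)_{e\in S}$ of $\Gamma_S$ stays in a fixed ball. An oriented cycle $C$ of $\Gamma_S$ lifts to a cycle of $G$, so harmonicity gives $\sum_{e\in C}\pm\alpha_ek_e^*=O(R^\delta)$. The $\alpha_e$ in this sum are at least $R^{\beta-\delta}/2$. So some edge of $C$ has energy at most $O(R^{-\beta/3})$ in the direction of $C$. Therefore
\[
\sum_{e\in S}|D_e|+\sum_C\max\Big(0,\min_{e\in C}\pm k_e^0\Big)=O(R^{-\beta/3})\ .
\]
The left-hand side is a continuous semi-algebraic function of $(k_e)_{e\in S}$, and its vanishing defines $Y_S(q)$. If it has no zero on the ball, then $B_a$ is empty for large $R$. Otherwise \L ojasiewicz's inequality shows that $B_a$ lies within $O(R^{-\vartheta\beta/3})$ of $Y_S(q)$, where $\vartheta>0$ does not depend on $\delta$.

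There are $n+1-|S|$ edges outside $S$, whereas $\dim Y_S(q)\leq n-|S|$. So the functions $(D_e)_{e\notin S}$ satisfy a non-trivial polynomial relation on $Y_S(q)$. Because $e_0\in S$, all the corresponding $P_e$ are among the coordinates of $P'$. Their gradients near $B_a$ are $O(R^{3\delta})$. Hence $P'(B_a)$ lies within $O(R^{3\delta-\vartheta\beta/3})$ of a hypersurface of bounded degree. Wongkew's inequality again gives the bound if $\delta$ is small.
\end{proof}

\subsection{Proof of theorem \ref{thm: physical}}
We treat each term $\mathcal J(\ve)$ of \eqref{reduction}. Stability is inherited by quotient graphs. The number of $a$ with $R(a)=2^k$ is $O((k+1)^n)$.

For (ii), the terms with $\min a_e=R^{-1}$ have bounded sum, by proposition \ref{prop: decay}. For the others $R=\max a_e$, and by \eqref{trivial} their sum is at most
\[
C\sum_{k\geq0}(k+1)^n\,\ee^{-\ve2^k/4}=O(|\log\ve|^{n+1})\ .
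\]

For (i), suppose first that the graph is not reduced. Then $\dd_\ell D_e=0$ for some edge, or $\dd_\ell D_e=\dd_\ell D_{e'}$ for two edges. Choosing $e_0$ distinct from these in \eqref{anyedge} gives $f=0$, so $\mathcal J(\ve)=0$. If the graph is reduced, its cuts are proper outside the exceptional set of theorem \ref{thm: proper}. Let $Q_0$ be the union of these sets over the terms of \eqref{reduction}. For $q\notin Q_0$, the series $\sum_a\mathcal J_a(0)$ converges absolutely by proposition \ref{prop: decay}. By \eqref{trivial},
\[
\sum_a|\mathcal J_a(\ve)-\mathcal J_a(0)|\leq C\sum_{k\geq0}(k+1)^n\min\big(2^{-ck},\ve2^k\big)=O(\ve^{c'})
\]
for some $c'>0$. \qed

\begin{cor}\label{cor: Stokes}
Let $d\geq4$, and let $G$ have $dh+3$ edges and stable masses. For $q$ outside a closed, nowhere dense, semi-algebraic subset of $Q$, the limits of theorem \ref{thm: physical} satisfy $\sum_eI_{G/e}=0$. The sum is over the edges which are not tadpoles, with the induced orientations.
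\end{cor}

\begin{proof}
Apply theorem \ref{thm: Stokes} to the closed form $\rho$ for $\ve>0$, as in remark \ref{rem: epsilon}, and let $\ve\rightarrow0$.
\end{proof}

\section{Examples}\label{sect: examples}

For a one-loop graph with cyclically oriented edges,
\[
\Xi=\sum_em_e^2\alpha_e^2+\sum_{e<f}\big((\mu_e-\mu_f)^2+m_e^2+m_f^2\big)\alpha_e\alpha_f\ .
\]
If it has $d+2$ edges and $d=2,4$, then by \cite[\S\S11, 13]{Bro22} the form $\varpi^{d+1}$ is a non-zero constant times $N_G\,\Omega/\Xi^{d/2+1}$. Here $N_G$ is the determinant with columns $(1,\mu_e,\mu_e^2+m_e^2)$.

\subsection{A collinear divergence in two dimensions}
Use light-cone coordinates, in which $k^2=k^+k^-$. Take the massless box with
\[
\mu_1=(0,0)\ ,\quad\mu_2=(1,0)\ ,\quad\mu_3=(2,1)\ ,\quad\mu_4=(3,2)\ .
\]
Then $N_G=2$ and $\Xi=2\alpha_1\alpha_3+6\alpha_1\alpha_4+\alpha_2\alpha_3+4\alpha_2\alpha_4+\alpha_3\alpha_4$. Conditions (W) and (P) hold, and $\varpi^3$ is of compact type. In the chart $\alpha=(x,1-x,\lambda y,\lambda(1-y))$ we have $\Omega=\pm\lambda\,\dd\lambda\,\dd x\,\dd y$ and $\Xi=\lambda B(x,y)+O(\lambda^2)$, with $B>0$ on $[0,1]^2$. So the integral diverges at $\lambda=0$.

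The Feynman prescription leaves $N_G$ unchanged and subtracts $\ii\ve(1+\lambda)^2$ from $\Xi$. The integral is then a non-zero multiple of $\log\ve$, plus a bounded term. Write each of the three space-like legs as a sum of two light-like legs. The divergence persists on a neighbourhood of the resulting point of $Q$. Thus theorem \ref{thm: physical} (i) and theorem \ref{thm: absolute} (ii) both fail for $d=2$.

\subsection{A form which is not of compact type}
Let $d=4$, and let $G$ consist of two massless triangles sharing a vertex. Attach light-like legs $q_1,q_2$ to the other vertices of the first triangle, and $q_3,q_4$ to those of the second. Write $s=(q_1+q_2)^2$. For $b=1,2$, let $\Psi_b$ be the sum of the $\alpha_e$ in triangle $b$, and let $x_b,y_b$ be the ratios $\alpha_e/\Psi_b$ for its two edges at the common vertex. Then $V=s(x_1y_1\Psi_1+x_2y_2\Psi_2)$, and (W) and (P) hold for generic momenta.

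Subtracting the scalar form $\dd\log V$ from the matrix $Z$ of \S\ref{sect: normal} does not change $\tr(Z^5)$. The lower diagonal block becomes zero, and the upper one becomes diagonal with entries $\dd\log(\Psi_b/V)$. The off-diagonal blocks have entries $-(\Psi_b/V)^{1/2}\chi(\dd\ell_b^*)$ and $-(\Psi_b/V)^{1/2}\overline\chi(\dd\ell_b^*)$. Since $\ell_b^*$ depends only on $x_b,y_b$, expanding the trace gives
\[
\varpi^5=\pm5\,\dd\Big(\frac{\Psi_1\Psi_2}{V^2}\Big)\wedge\tr\big(\overline\chi(\dd\ell_1^*)\chi(\dd\ell_1^*)\overline\chi(\dd\ell_2^*)\chi(\dd\ell_2^*)\big)\ .
\]
With $t=sx_1y_1\Psi_1/V$, this is a non-zero constant times
\[
\frac{(q_1\cdot q_3)^2-(q_1\cdot q_4)^2}{s^2}\ (1-2t)\,\dd t\wedge\frac{\dd x_1\,\dd y_1}{x_1y_1}\wedge\frac{\dd x_2\,\dd y_2}{x_2y_2}\ .
\]
For generic momenta it is not absolutely integrable. So the logarithmic divergences allowed by theorem \ref{thm: absolute} (iii) do occur in four dimensions.

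\subsection{Exceptional kinematics}
Take a hexagon in four-dimensional Minkowski space, with edges $0,\ldots,5$. Let $\mu_0=0$ and $m_0=0$. Let $\mu_1,\ldots,\mu_4$ be linearly independent, future-pointing and time-like, with $m_e^2=-\mu_e^2$, and let $m_5$ be large. Then $\Xi$ has non-negative coefficients, and $N_G=\pm(\mu_5^2+m_5^2)\det(\mu_1,\ldots,\mu_4)\neq0$. The only monomial of $\Xi$ containing $\alpha_0$ is $\alpha_0\alpha_5$.

In the region $\alpha_0=1$, $\alpha_1,\ldots,\alpha_4\sim\lambda$, $\alpha_5\sim\lambda^2$, both $\Omega$ and $\Xi^3$ are of order $\lambda^6$. So the integral of $\varpi^5$ diverges, and (W) cannot be omitted from theorem \ref{thm: absolute} (ii).

\subsection{Non-zero forms at every loop order}
Let $d\geq3$. Let $G'$ be a massless polygon, divided by $h-1$ diagonals from one vertex $o$ into $h$ faces with $d+1$ sides each. It has $n+1$ edges. Attach a leg to each vertex. In dual coordinates the propagators are $(\ell_b-\ell_{b+1})^2$ for the diagonals, and $(\ell_b-x_j)^2$ for the sides $j$ of the polygon which bound face $b$. We require all legs except the one at $o$ to be light-like, so that $(x_{j+1}-x_j)^2=0$. We claim that $T_0\neq0$ for a generic such null path.

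Fix $\alpha\in\R_{>0}^E$. By the maximum principle, $\ell_{b-1}^*$ is a proper convex combination of $\ell_b^*$ and a point $z_b^-$, where $z_b^-$ is a fixed convex combination of the $x_j$ of the earlier faces. Define $z_b^+$ in the same way from the later faces. Consider the $d+1$ points consisting of the $x_j$ of face $b$ and whichever of $z_b^\pm$ exist. The determinant which detects their affine dependence is a non-zero polynomial, affine-linear in each $x_j$. A light cone spans $\C^d$ affinely. By induction on the length of the path, this determinant is therefore not identically zero on null paths, which form an irreducible variety.

For a generic null path, the $d+1$ vectors $k_e^*$ around each face thus span $\C^d$. It follows that the only linear relation between the gradients of the $D_e$ at $\ell^*$ is the one with coefficients $\alpha_e$. Hence some $J_A(\ell^*)$ is non-zero, and $T_0\neq0$.

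Let $G$ be obtained by attaching the leg $q_0$ at $o$ through a new massless edge $0$. Then $V_G=V_{G'}+\alpha_0q_0^2$, and the $T_j$ are unchanged. Since $T_0\neq0$, the form $\tau$ depends on $\alpha_0$ when $q_0^2\neq 0$, and so $\rho\neq0$ on $G$.

Finally, take the path to be a generic real perturbation, through null paths, of the zigzag with $x_j^1=j$ and $x_j^0=(-1)^j/2$. All non-consecutive points are space-like separated, so $\Xi$ has non-negative coefficients, and (W) holds. This gives a non-zero integrand covered by theorem \ref{thm: absolute} (ii) for every $h$. Splitting $q_0$ into two light-like legs gives one for theorem \ref{thm: physical} (i) when $d\geq4$.

\end{document}
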